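\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Short cycle covers on cubic graphs using contraction of short circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restatedmain}{Theorem~\ref{main}}

\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Candráková and Lukoťka that a bridgeless cubic graph with $m$ edges can be covered by cycles of total length at most $1.6m$. The proof needs no smallest counterexample, no vertex splitting, and no lists of colourings. We use a single lemma on flows, due to Song and Zhu, both to limit the number of zeros on each circuit of a $2$-factor and to deal with intersecting $5$-circuits. Apart from two classical theorems of Edmonds and Jaeger, everything is proved in full, including this lemma.
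\end{abstract}

\section{Introduction}

A \emph{cycle} is a graph with all degrees even, and a \emph{circuit} is a connected $2$-regular graph. A family of cycles of a graph $G$ is a \emph{cycle cover} if together they contain all edges of $G$. Its \emph{length} is the total number of edges in these cycles, counted with multiplicity. Our graphs are finite and may have loops and parallel edges. The central problem on the length of cycle covers was posed by Alon and Tarsi \cite{AT}.

\begin{conjecture}[Short Cycle Cover Conjecture]
If $G$ has $m$ edges and no bridge, then a shortest cycle cover of $G$ has length at most $1.4m$.
\end{conjecture}

The bound $5/3\cdot m$ was proved by Alon and Tarsi \cite{AT} and by Bermond, Jackson, and Jaeger \cite{BJJ}, and the bound $1.6m$ would follow from Tutte's $5$-flow conjecture \cite{JRT}. For cubic graphs, Kaiser et al.\ \cite{kaiser} obtained $34/21\cdot m\approx 1.619m$. Fan \cite{fan} obtained $29/18\cdot m\approx 1.611m$, which Song and Zhu \cite{SZ} extended to graphs of minimum degree at least three. For a cubic graph, each of these three proofs builds two covers from a $2$-factor and takes the shorter one.

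To get down to $1.6m$ in this way, one has to control the $5$-circuits of the $2$-factor. Candráková and Lukoťka \cite{CL}, who first proved this bound for cubic graphs, find a $2$-factor with few $5$-circuits. This takes a series of reductions and a study of subgraphs derived from the Petersen graph. They also restrict the colourings around circuits of lengths $4$, $6$, and $8$ by splitting vertices. Lukoťka \cite{L} later gave a simpler proof with the better bound $212/135\cdot m\approx 1.570m$. He avoids only those $5$-circuits that meet no other $5$-circuit. The remaining ones are ordered and partly paired, and the proof uses tables of Kempe switches for $5$-circuits, for $6$-circuits, and for a subgraph on ten vertices.

We show that none of this case analysis is needed for the bound $1.6m$. The constant we obtain is slightly smaller than $1.6$, although it does not reach that of \cite{L}.

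\begin{restatedmain}
If $G$ is a bridgeless cubic graph with $m$ edges, then $G$ can be covered by three cycles of total length at most $647/405\cdot m\le 1.6m$.
\end{restatedmain}

Several ingredients are taken from earlier work. The two covers are those of \cite{kaiser}, written in terms of flows as in \cite{fan,SZ}. Lemma~\ref{restore} and its proof are due to Song and Zhu \cite{SZ}. From Lukoťka \cite{L} we take the division of $5$-circuits into intersecting and non-intersecting ones. We also take from him the fact that an intersecting $5$-circuit can be uncontracted without creating a zero of the flow, as long as a suitable neighbouring circuit stays contracted.

The simplification comes from two observations. First, the fact just mentioned follows from Lemma~\ref{restore} by contracting two circuits of length at most four. Second, when the covers are combined in the ratio $2:1$, one $5$-circuit without a zero compensates for five that have one. It is therefore enough to uncontract a maximal set of $5$-circuits without creating zeros, and we never have to prescribe the colours around a circuit.

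\section{Avoiding zeros on circuits of length $5$}

We identify paths and cycles with their edge sets. For a set $S$ of vertices, the \emph{edge-cut} $\delta(S)$ consists of the edges joining $S$ to its complement. We write $H/X$ for the graph obtained from $H$ by contracting the edges of $X$; contracting a loop means deleting it.

Let $\mathbb{Z}_2^2=\{0,a,b,c\}$. A \emph{flow} on a graph $H$ is a map $\phi\colon E(H)\to\mathbb{Z}_2^2$ whose values sum to $0$ at every vertex, loops being counted twice. An edge of value $0$ is a \emph{zero}, and a flow without zeros is \emph{nowhere-zero}. We use the following elementary facts freely.
\begin{itemize}
\item Adding a fixed element of $\mathbb{Z}_2^2$ along a cycle turns a flow into a flow.
\item For $x\in\{a,b,c\}$, the edges with values outside $\{0,x\}$ form a cycle. We denote it by $K_x(\phi)$.
\item A flow on $H$ restricts to a flow on $H/X$, and a flow on $H/X$ extends to a flow on $H$, possibly with zeros in $X$.
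\end{itemize}
The only other results that we assume are the following two.

\begin{theorem}[Edmonds \cite{edmonds}]\label{polytope}
Let $H$ be a loopless graph and let $p\colon E(H)\to[0,\infty)$. If $p$ sums to $1$ at every vertex, and to at least $1$ on $\delta(S)$ whenever $|S|$ is odd, then $p$ is a convex combination of characteristic vectors of perfect matchings of $H$.
\end{theorem}

\begin{theorem}[Jaeger \cite{jaeger}]\label{fourflow}
A graph without edge-cuts of size $1$ or $3$ has a nowhere-zero flow.
\end{theorem}

The aim of this section is the next theorem.

\begin{theorem}\label{avoid}
A bridgeless cubic graph $G$ on $n$ vertices has a $2$-factor $F$ without $3$-circuits and a flow $\phi$ such that
\begin{enumerate}
\item all zeros of $\phi$ lie in $F$,
\item every circuit $C$ of $F$ contains fewer than $|C|/4$ zeros,
\item $q_1\le 2q_0+n/30$, where $q_i$ is the number of $5$-circuits of $F$ with exactly $i$ zeros.
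\end{enumerate}
\end{theorem}

\subsection{Lemmas for the proof of Theorem~\ref{avoid}}

We call a $5$-circuit of $G$ \emph{isolated} if it shares no vertex with another $5$-circuit of $G$. The $2$-factor is chosen by a known averaging argument, see \cite{LMMS,CL,L}.

\begin{lemma}\label{factor}
A bridgeless cubic graph $G$ on $n$ vertices has a $2$-factor $F$ such that $G/F$ has no edge-cut of size $1$ or $3$, and $F$ contains at most $n/30$ isolated $5$-circuits.
\end{lemma}

\begin{proof}
The graph $G$ has no loops, and $|\delta(S)|\equiv|S|\pmod 2$ for every $S\subseteq V(G)$. As there is no bridge, Theorem~\ref{polytope} applies to the constant vector $1/3$. Thus there is a random perfect matching $M$ containing each edge with probability $1/3$. Let $F$ be its complement.

An edge-cut $X$ of odd size $k$ meets every perfect matching. Taking the expectation of $|M\cap X|$ we get
\[
1+(k-1)\cdot\Pr[X\subseteq M]\le k/3.
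\]
Hence $\Pr[X\subseteq M]$ is $0$ for $k=3$ and at most $1/6$ for $k=5$. The edge-cuts of $G/F$ are edge-cuts of $G$ contained in $M$, so the first property holds with probability $1$.

For a $5$-circuit $C$ the cut $\delta(V(C))$ has size $3$ or $5$, and it is contained in $M$ if $C\subseteq F$. Thus $\Pr[C\subseteq F]\le 1/6$. There are at most $n/5$ isolated $5$-circuits, so on average $F$ contains at most $n/30$ of them.
\end{proof}

The second lemma was conjectured by Fan \cite{fan}, who verified it for $|C|\le 19$; the case $|C|\le 4$ goes back to Catlin \cite{catlin}. We present the proof of Song and Zhu.

\begin{lemma}[Song and Zhu \cite{SZ}]\label{restore}
Let $C$ be a circuit of a graph $H$ such that $H/C$ has a nowhere-zero flow. Then $H-Z$ has a nowhere-zero flow for some $Z\subseteq C$ with $|Z|<|C|/4$. In particular, if $|C|\le 4$, then $H$ has a nowhere-zero flow.
\end{lemma}

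\begin{proof}
Call a flow on $H$ \emph{admissible} if all its zeros lie in $C$. By the assumption such flows exist. Suppose that each of them has at least $|C|/4$ zeros. Since we may add any element along $C$, every admissible flow then takes each of the four values on exactly $|C|/4$ edges of $C$. In particular, $|C|\ge 4$.

Choose an admissible flow $\phi$ and a path $P\subseteq C$ with all values in $\{0,c\}$ so that $P$ is as long as possible. We have $1\le|P|\le|C|/2$. Let $v$ be an end of $P$, and let $e\notin P$ and $f\in P$ be the edges of $C$ at $v$. Adding $c$ along $C$ if necessary, we may assume that $\phi(f)=0$. By the choice of $P$ we have $\phi(e)\in\{a,b\}$, say $\phi(e)=a$.

The cycle $K_b(\phi)$ contains $e$ but not $f$. After we delete from it the edges of $C$, the vertex $v$ has odd degree, while all vertices outside $C$ have even degree. What remains therefore contains a path $Q$ from $v$ to another vertex $w$ of $C$. All values on $Q$ are $a$ or $c$, so adding $b$ along $Q$ and along either arc of $C$ from $v$ to $w$ gives an admissible flow.

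If $w$ lies on $P$, use the arc contained in $P$. The zero $f$ disappears and no zero is created, which leaves fewer than $|C|/4$ zeros. If $w$ does not lie on $P$, use the arc starting with $e$. The values on $P$ do not change and $e$ receives the value $c$, so we could have chosen the longer path $P\cup\{e\}$. Both cases give a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{avoid}}

\begin{proof}[Proof of Theorem~\ref{avoid}]
Take $F$ from Lemma~\ref{factor} and let $M$ be the complementary perfect matching. At least five edges leave each odd circuit of $F$. Hence $F$ has no $3$-circuits, and its $5$-circuits have no chords.

For a set $\mathcal S$ of $5$-circuits of $F$, let $G_{\mathcal S}$ be obtained from $G$ by contracting all circuits of $F$ that are not in $\mathcal S$. By Theorem~\ref{fourflow}, the graph $G_\emptyset=G/F$ has a nowhere-zero flow. Fix an inclusion-maximal set $\mathcal S$ such that $G_{\mathcal S}$ has a nowhere-zero flow.

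Starting from $G_{\mathcal S}$, we uncontract the remaining circuits one at a time, and each time we delete the edges given by Lemma~\ref{restore}. After each step the current graph has a nowhere-zero flow. At the end we return the deleted edges with the value $0$. This gives a flow $\phi$ on $G$ that satisfies statements 1 and 2 and has no zero on the circuits of $\mathcal S$.

To prove statement 3, consider a $5$-circuit $C\notin\mathcal S$ of $F$ that is not isolated, and let $D$ be another $5$-circuit of $G$ meeting it. Since $C$ has no chord, $D$ leaves $C$, and so it contains two edges $e,f$ of $\delta(V(C))\subseteq M$. A $5$-circuit cannot contain three edges of a matching. Therefore $D$ consists of $e$, $f$, a path $P$ in $C$, and a path in another circuit $C'$ of $F$. Both paths have at least one edge, because $e$ and $f$ have no common vertex.

We claim that $C'\in\mathcal S$. Otherwise $C'$ is contracted to a vertex in $H=G_{\mathcal S\cup\{C\}}$. Then $D^*=P\cup\{e,f\}$ is a circuit of length at most $4$ in $H$, and $C^*=C\setminus P$ is a circuit of length at most $4$ in $H/D^*$. The graph
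\[
(H/D^*)/C^*=G_{\mathcal S}/\{e,f\}
\]
has a nowhere-zero flow. By two applications of Lemma~\ref{restore}, so does $H$. This contradicts the maximality of $\mathcal S$ and proves the claim.

Thus every $5$-circuit of $F$ outside $\mathcal S$ is isolated or is joined by two edges to a member of $\mathcal S$. Only five edges leave a member of $\mathcal S$, so it is joined in this way to at most two circuits. Consequently, $q_1\le 2|\mathcal S|+n/30\le 2q_0+n/30$.
\end{proof}

\section{Short cycle covers of cubic graphs}

We now turn the $2$-factor and the flow into a cycle cover.

\begin{theorem}\label{main}
If $G$ is a bridgeless cubic graph with $m$ edges, then $G$ can be covered by three cycles of total length at most $647/405\cdot m\le 1.6m$.
\end{theorem}

Throughout this section $n=2m/3$ is the number of vertices of $G$, the $2$-factor $F$ and the flow $\phi$ are given by Theorem~\ref{avoid}, and $M=E(G)\setminus F$. Thus $|F|=n$ and $|M|=n/2$. Sums indexed by $C$ run over the circuits of $F$, and $\triangle$ denotes symmetric difference. We construct one cover that is short when $\phi$ has few zeros and another that is short when $F$ has few circuits.

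\subsection{The first cover}

Let $z_C$ be the number of zeros of $\phi$ on $C$.

\begin{lemma}\label{first}
The graph $G$ has a cover by three cycles of total length $2n+2\sum_C z_C$.
\end{lemma}

\begin{proof}
Take the cycles $K_x(\phi)\mathbin{\triangle}F$ for $x\in\{a,b,c\}$. A zero lies in none of the cycles $K_x(\phi)$, and every other edge lies in exactly two of them. Hence the edges of $M$ are covered twice, the zeros three times, and the other edges of $F$ once.
\end{proof}

\subsection{The second cover}

For a circuit $C$ of $F$ put
\[
y_C=\begin{cases}
1 & \text{if $|C|=2$,}\\
5/2 & \text{if $|C|$ is odd,}\\
3 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{second}
The graph $G$ has a cover by three cycles of total length at most $2n+\sum_C y_C$.
\end{lemma}

\begin{proof}
Suppose that $F$ has $d$ circuits of length $2$ and $t$ longer circuits, $s$ of which are odd. Restrict $\phi$ to a nowhere-zero flow on $G/F$. Each $2$-circuit of $F$ becomes a vertex of degree two, at which only one value occurs. Let $d_x$ count the $2$-circuits for which this value is $x$. We name the non-zero values so that $d_a\le d_b\le d_c$; then $2d_a+d_b\le d$.

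As long as $G/F$ has a circuit with all values equal to $a$, or all equal to $b$, change the values on it to $c$. We end with a nowhere-zero flow on $G/F$, and we extend it to a flow $\psi$ on $G$. Let $M_x$ be the set of edges of $M$ with value $x$ in $\psi$. Both $M_a$ and $M_b$ are forests in $G/F$, incident with at most $t+d_a$ and $t+d_b$ vertices, respectively. Therefore
\[
2|M_a|+|M_b|\le 3t+d.
\]

The first two cycles of the cover are $K_c(\psi)$ and $K_c(\psi)\mathbin{\triangle}F$. Together they cover $F$ once and $M_a\cup M_b$ twice. To get the third cycle, start with $K_b(\psi)$ and take its symmetric difference with each circuit of $F$ that has more than half of its edges in $K_b(\psi)$. This cycle consists of $M_a\cup M_c$ and at most $\sum_C\lfloor|C|/2\rfloor=(n-s)/2$ edges of $F$. All edges are covered, and the total length is at most
\[
n+|M|+2|M_a|+|M_b|+\frac{n-s}{2}\le 2n+3t+d-\frac s2=2n+\sum_C y_C.\qedhere
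\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the length of the shorter of the two covers. Giving weight $2/3$ to Lemma~\ref{first} and weight $1/3$ to Lemma~\ref{second}, we obtain
\[
L\le 2n+\frac13\sum_C(4z_C+y_C).
\]
By statement 2 of Theorem~\ref{avoid}, we have $4z_C\le|C|-1$ for odd circuits and $4z_C\le|C|-2$ for even ones. Hence
\begin{align*}
4z_C+y_C&\le|C|+3/2\le 7/6\cdot|C| &&\text{if $|C|$ is odd and $|C|\ge 9$,}\\
4z_C+y_C&\le|C|+1\le 7/6\cdot|C| &&\text{if $|C|$ is even and $|C|\ge 6$.}
\end{align*}
For $|C|=2$, $4$, and $7$ the left-hand side is at most $1$, $3$, and $13/2$, respectively, which is again at most $7/6\cdot|C|$.

As $F$ has no $3$-circuits, only $5$-circuits remain. For them $7/6\cdot|C|=35/6$. A $5$-circuit with a zero contributes $13/2=35/6+2/3$, and one without a zero contributes $5/2=35/6-10/3$. By statement 3 of Theorem~\ref{avoid},
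\[
\sum_C(4z_C+y_C)\le\frac76\,n+\frac23\,(q_1-5q_0)\le\frac76\,n+\frac23\cdot\frac{n}{30}=\frac{107}{90}\,n.
\]
It follows that
\[
L\le\frac{647}{270}\,n=\frac{647}{405}\,m\le 1.6m.\qedhere
\]
\end{proof}

\end{document}
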